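\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\pd}{\partial}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The reduction of Weierstrass points on Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

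\begin{abstract}
The Weierstrass points of the Drinfeld modular curve $X_0(\pp)$ have supersingular reduction at $\pp$. Vincent determined how many of them lie over each supersingular point when the constant field has odd prime order and $\pp$ has degree three, obtaining analogues of congruences of Ahlgren--Ono and Rohrlich. We prove both congruences for every finite constant field and every prime $\pp$. We then go beyond reduction modulo $\pp$, and bound the $\pp$-adic distances from the Weierstrass points to the supersingular invariants by an explicit polygon, with a criterion for equality. It follows that a Weierstrass point is determined by its $j$-invariant. These refinements hold for the classical modular curves of prime level as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A=\bb{F}_q[T]$ and $K=\bb{F}_q(T)$. For a prime $\pp\subset A$ of degree $d$, the \defi{Drinfeld modular curve} $X_0(\pp)$ is the compactified moduli space of rank two Drinfeld modules with a cyclic submodule of order $\pp$. Its genus is
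\[
g=\frac{q^d-q}{q^2-1}\quad\text{if $d$ is odd},\qquad g=\frac{q^d-q^2}{q^2-1}\quad\text{if $d$ is even},
\]
and we assume throughout that $d\geq 3$, which is equivalent to $g\geq 2$. We record the Weierstrass points of $X_0(\pp)$, and the $g+1$ supersingular $j$-invariants in characteristic $\pp$, in the polynomials
\[
\mc{F}_{\pp}(X)=\prod_{P}(X-j(P))^{\wt(P)}\in K[X],\qquad S_{\pp}(X)=\prod_{a\text{ supersingular}}(X-a).
\]
Here $\wt(P)$ is the multiplicity of $P$ in the Weierstrass divisor of St\"ohr and Voloch \cite{SV}. We will see that it is zero at the cusps.

For the classical curves $X_0(\ell)$ of prime level, Ogg \cite{ogg} showed that Weierstrass points have supersingular reduction. Building on a congruence of Rohrlich \cite{roh}, Ahlgren and Ono \cite{AO} then proved that $\mc{F}_{\ell}\equiv S_{\ell}^{\,g(g-1)}\pmod{\ell}$. In the Drinfeld setting, the counterpart of Ogg's theorem is due to Baker \cite{baker}. Vincent \cite{vincent} proved that for odd $q$ every supersingular invariant is a root of $\mc{F}_{\pp}$ modulo $\pp$, and she found the multiplicities when $q$ is an odd prime and $d=3$. The multiplicities in the other cases were left open, and for even $q$ so was their positivity. Our first result settles both questions.

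\begin{theorem}\label{thm:AO}
For every $q$ and every prime $\pp$ of degree $d\geq 3$, the polynomial $\mc{F}_{\pp}$ has $\pp$-integral coefficients, and
\[
\mc{F}_{\pp}(X)\equiv S_{\pp}(X)^{g(g-1)}\pmod{\pp}.
\]
\end{theorem}

The Weierstrass divisor is cut out by the \defi{modular Wronskian} $W$ of \cite{vincent}, a form of weight $g(g+1)$ for $\Gamma_0(\pp)$ whose definition we recall in Section~\ref{sec:modular}. Write $\sg=1+\cdots$ and $\sh=-u+\cdots$ for the standard generators of the ring of Drinfeld modular forms of level one, of weights $q-1$ and $q+1$, where $u$ is the parameter at infinity. The analogue of Rohrlich's congruence takes the following form.

\begin{theorem}\label{thm:rohrlich}
For every $q$ and every prime $\pp$ of degree $d\geq 3$, the form $W$ is an eigenform of the Fricke involution. Its $u$-expansion is $\pp$-integral, and modulo $\pp$ we have
\[
W\equiv\begin{cases}
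\sg^{\,q\binom{g}{2}}\cdot(-\sh)^{q\binom{g+1}{2}} & \text{if $d$ is odd},\\[2pt]
\sg^{\,q\binom{g+1}{2}}\cdot(-\sh)^{q\binom{g+1}{2}} & \text{if $d$ is even}.
\end{cases}
\]
\end{theorem}

If $q=p$ is an odd prime and $d=3$ then $g=p$, and we recover Vincent's formula $W\equiv(-1)^{(p+1)/2}\sg^{p^2(p-1)/2}\sh^{p^2(p+1)/2}$. The assertion about the Fricke involution was proved in \cite{vincent} for odd $q$, and predicted there for even $q$.

We next ask how close the roots of $\mc{F}_{\pp}$ are to the supersingular invariants. Let $R$ be the ring of integers in the completed maximal unramified extension of $K_{\pp}$. We normalize its valuation by $v(\pp)=1$, and extend it to an algebraic closure. For a supersingular invariant $a\neq 0$ we let $\tilde{a}\in R$ be any lift of $a$, and set $e=1$. For $a=0$, which is supersingular exactly when $d$ is odd, we set $\tilde{a}=0$ and $e=q+1$. We define
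\begin{equation}\label{eq:def-H}
H(m)=\frac{1}{g}\sum_{i=1}^m\left\lceil\frac{i}{g}\right\rceil\qquad\text{for }0\leq m\leq g(g-1),
\end{equation}
so that the graph of $H$ has slopes $1/g,2/g,\cdots,(g-1)/g$, each repeated $g$ times. Finally, we let $Q=q^d$ and consider the $g\times g$ matrices
\begin{equation}\label{eq:def-Ms}
M_s(a)=\left(1,\ t_b,\ \cdots,\ t_b^{\,g-1-s},\ t_b^{\,Q},\ t_b^{\,2Q},\ \cdots,\ t_b^{\,sQ}\right)_b,\qquad t_b=\frac{1}{b-a},
\end{equation}
whose rows are indexed by the supersingular invariants $b\neq a$.

\begin{theorem}\label{thm:polygon}
Let $r_1\leq\cdots\leq r_{g(g-1)}$ be the numbers $v(j(P)-\tilde{a})$, where $P$ runs over the Weierstrass points whose $j$-invariant reduces to $a$, repeated according to their weights. Then
\[
r_1+\cdots+r_m\geq e\cdot H(m)\qquad\text{for }1\leq m\leq g(g-1),
\]
with equality for $m=g(g-1)$. For $1\leq s\leq g-2$, equality holds at $m=sg$ if and only if $M_s(a)$ is invertible. In particular, if all these matrices are invertible then $r_i=e\lceil i/g\rceil/g$ for every $i$.
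\end{theorem}

The following consequences require no knowledge of the matrices \eqref{eq:def-Ms}.

\begin{corollary}\label{cor:consequences}
With the notation above, we have that
\begin{enumerate}
\item $v(\mc{F}_{\pp}(\tilde{a}))=e\binom{g}{2}$.
\item $e/g\leq r_i\leq e-e/g$ for every $i$.
\item Distinct Weierstrass points of $X_0(\pp)$ have distinct $j$-invariants.
\end{enumerate}
\end{corollary}

\begin{example}
Let $q=2$ and $d=4$, so that $g=4$. Then $\mc{F}_{\pp}\equiv S_{\pp}^{12}$ and $W\equiv(\sg\sh)^{20}$ modulo $\pp$. The value of $\mc{F}_{\pp}$ at any unramified lift of one of the five supersingular invariants has valuation exactly $6$.
\end{example}

\begin{example}
The inequalities in Theorem~\ref{thm:polygon} can be strict. If $d=3$ then $g=q$, and the recursion for Eisenstein series in \cite[\S6]{gek88} gives
\[
S_{\pp}(X)=X\left(X^q-[1]X^{q-1}-[2]\right),\qquad\text{where }[i]=T^{q^i}-T.
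\]
For $a=0$ the numbers $t_b$ are the roots of $[2]t^q+[1]t-1$, so they form an affine line over $\bb{F}_q$. The $\bb{F}_q$-linear map $t\mapsto t^Q$ permutes them, hence $t_b^Q=\alpha t_b+\beta$ for constants $\alpha,\beta$. It follows that $M_s(0)$ is singular for $1\leq s\leq q-2$.
\end{example}

Our arguments also apply in mixed characteristic, where they sharpen the congruence of Ahlgren and Ono.

\begin{theorem}\label{thm:classical}
Theorem~\ref{thm:polygon} and Corollary~\ref{cor:consequences} hold for the classical modular curve $X_0(\ell)$, for every prime $\ell\geq 23$. Here $R$ is the ring of Witt vectors of $\ol{\bb{F}}_{\ell}$ and $Q=\ell$. We take $(\tilde{a},e)=(0,3)$ if $a=0$, and $(\tilde{a},e)=(1728,2)$ if $a=1728$. Otherwise $\tilde{a}$ is any lift of $a$ and $e=1$.
\end{theorem}

\begin{example}
The curve $X_0(23)$ has genus $2$, and $\mc{F}_{23}$ is the product of the class polynomials of discriminants $-23$ and $-92$. Their constant terms are $(5^3\cdot 11\cdot 17)^3$ and $-(5^3\cdot 11^2\cdot 23\cdot 53)^3$. Thus $v(\mc{F}_{23}(0))=3$, in agreement with Theorem~\ref{thm:classical}.
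\end{example}

The proofs in \cite{roh,AO,vincent} rest on the theory of modular forms modulo a prime. We work instead with the Taylor map to a bundle of principal parts on the stable model, whose special fiber is a union of two projective lines. The use of this model goes back to \cite{ogg} and \cite{baker}, and the Wronskian of the dualizing sheaf was studied by Widland and Lax \cite{WL}, who showed in characteristic zero that a node of an irreducible curve has weight at least $g(g-1)$. In residue characteristic zero there is a general theory of limits of Weierstrass points, on curves with two components \cite{EM} and on metric graphs \cite{AGR}. In residue characteristic $p$ the determinants of binomial coefficients that appear in such computations may vanish. What makes our case tractable is that the ones we need are all equal to $1$.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} reviews Wronskians, Newton polygons, and the reduction of $X_0(\pp)$. In Section~\ref{sec:binary} we prove the main technical result, which concerns any curve degenerating to a union of two rational curves. We deduce Theorems~\ref{thm:AO} and~\ref{thm:polygon} in Section~\ref{sec:weierstrass}, and Theorem~\ref{thm:rohrlich} in Section~\ref{sec:modular}. Section~\ref{sec:classical} treats the classical modular curves.

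\section{Preliminaries}\label{sec:prelim}

From now on $R$ is a complete discrete valuation ring with uniformizer $\pi$, algebraically closed residue field $\kk$, and fraction field $F$. We extend its valuation to $\ol{F}$, with $v(\pi)=1$. We set $N=\binom{g+1}{2}$.

\subsection{Principal parts and Wronskians}\label{subsec:wronskians}

Let $Y$ be a smooth curve over a base scheme, with sheaf of relative differentials $\Omega$. The bundle of principal parts $\mc{P}^{g-1}(\Omega)$ has a filtration with factors $\Omega,\Omega^{2},\cdots,\Omega^{g}$, so its determinant is $\Omega^N$. Sections $\omega_1,\cdots,\omega_g$ of $\Omega$ define a Taylor map $\mc{O}_Y^{\oplus g}\to\mc{P}^{g-1}(\Omega)$, whose determinant is their \defi{Wronskian}. Its formation commutes with base change, and it is multilinear and alternating in the $\omega_i$ over the base. If $x$ is an \'etale coordinate, $\eta$ is a local generator of $\Omega$, and $\omega_i=f_i\eta$, then
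\begin{equation}\label{eq:wronskian}
\Wr(\omega_1,\cdots,\omega_g)=\det\left(\pd_x^{(l)}f_i\right)_{\substack{1\leq i\leq g\\ 0\leq l<g}}\cdot\eta^{g}\,(dx)^{\binom{g}{2}},
\end{equation}
where $\pd_x^{(l)}$ is the divided power derivative, $\pd_x^{(l)}x^n=\binom{n}{l}x^{n-l}$. The same formula holds in an analytic coordinate.

Suppose that $Y$ is a projective curve of genus $g$ over a field, and that the $\omega_i$ form a basis of $H^0(Y,\Omega)$. The canonical system is \defi{classical} if the Wronskian is non-zero. In that case the divisor of the Wronskian is the Weierstrass divisor \cite{SV}.

We will use the identity
\begin{equation}\label{eq:pascal}
\det\left(\binom{n+i}{l}\right)_{0\leq i,l<g}=1\qquad\text{for all }n\in\bb{Z}.
\end{equation}
It holds because $\binom{n+i}{l}=\sum_k\binom{i}{k}\binom{n}{l-k}$ expresses the matrix as a product of two unitriangular matrices. The case $n=0$ reflects the fact that the Taylor map trivializes $\mc{P}^{g-1}(\mc{O}_{\PP^1}(g-1))$ in every characteristic (see for instance \cite[Section~2.3]{KMRR}).

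\subsection{Functions on annuli}\label{subsec:annuli}

For $e\geq 1$ we let $B_e=R[[x,y]]/(xy-\pi^e)$. Substituting $y=\pi^e/x$, we can write each $f\in B_e$ uniquely as
\begin{equation}\label{eq:laurent}
f=\sum_{n\in\bb{Z}}c_nx^n,\qquad\text{with }v(c_n)\geq\max(0,-en).
\end{equation}
We view $f$ as an analytic function on the annulus $0<v(x)<e$.

\begin{lemma}\label{lem:newton}
Suppose that the reduction of $f$ modulo $\pi$ vanishes to finite order $\alpha\geq 1$ on the branch $y=0$, and to finite order $\beta\geq 1$ on the branch $x=0$. Then $f$ has $\alpha+\beta$ zeros on the annulus, counted with multiplicity. If $r_1\leq\cdots\leq r_{\alpha+\beta}$ are the values of $v(x)$ at these zeros, then $m\mapsto r_1+\cdots+r_m$ is the lower convex hull of the points
\[
(m,v(c_{\alpha-m})),\qquad 0\leq m\leq\alpha+\beta.
\]
Its endpoints are $(0,0)$ and $(\alpha+\beta,e\beta)$.
\end{lemma}

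\begin{proof}
The hypotheses say that $v(c_{\alpha})=0$ and $v(c_n)>0$ for $n<\alpha$, and that $v(c_{-\beta})=e\beta$ and $v(c_n)>-en$ for $n>-\beta$. Together with \eqref{eq:laurent}, this shows that the displayed hull is precisely the part of the Newton polygon of $f$ with slopes in $(0,e)$. The conclusion is then the usual description of the zeros of a Laurent series.
\end{proof}

\subsection{The reduction of $X_0(\pp)$}\label{subsec:model}

A \defi{binary curve} of genus $g$ is a union of two copies of $\PP^1_{\kk}$ meeting transversally in $g+1$ points. Take $R$ as in the Introduction, with $\pi$ the monic generator of $\pp$. By \cite[\S5]{gek86}, the curve $X_0(\pp)$ has a projective flat model $\mc{X}$ over $R$, on which $j$ extends to a finite morphism to $\PP^1_R$, with the following properties.
\begin{enumerate}
\item[(a)] The special fiber is a binary curve $C_{\infty}\cup C_0$, and the cusps $\infty$ and $0$ reduce to smooth points on $C_{\infty}$ and $C_0$ respectively.
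\item[(b)] The function $j$ is a coordinate on $C_{\infty}$, while on $C_0$ we have $j=(j')^Q$ for a coordinate $j'$.
\item[(c)] The nodes correspond to the supersingular invariants $a$, all of which lie in $\bb{F}_{Q^2}$. The node corresponding to $a$ is given by $j=a$ on $C_{\infty}$, and by $j'=a^Q$ on $C_0$.
\item[(d)] The completed local ring at this node is $B_e$, where $e=q+1$ if $a=0$ and $e=1$ otherwise.
\end{enumerate}

\section{Wronskians near a binary curve}\label{sec:binary}

In this section $R$ is arbitrary, and $\mc{X}$ is a projective flat curve over $R$ whose generic fiber $X$ is smooth, and whose special fiber is a binary curve $C_1\cup C_2$ of genus $g\geq 2$.

We fix a node $\nu$, and identify its completed local ring with $B_e$ in such a way that $C_1$ is the branch $y=0$. The points of $X(\ol{F})$ that reduce to $\nu$ then form the annulus $0<v(x)<e$. We also choose coordinates $t$ on $C_1$ and $t'$ on $C_2$ for which $\nu$ is the point at infinity, and we write $t_1,\cdots,t_g$ and $t_1',\cdots,t_g'$ for their values at the remaining nodes.

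\begin{theorem}\label{thm:binary}
With the notation above, the following hold.
\begin{enumerate}
\item The canonical system of $X$ is classical. Every Weierstrass point reduces to a node, and those reducing to $\nu$ have total weight $g(g-1)$.
\item If $r_1\leq\cdots\leq r_{g(g-1)}$ are the values of $v(x)$ at these points, repeated according to their weights, then $r_1+\cdots+r_m\geq eH(m)$ for all $m$, with equality for $m=g(g-1)$.
\item For $1\leq s\leq g-2$, equality holds at $m=sg$ if and only if the matrix
\begin{equation}\label{eq:mixed-vandermonde}
\left(1,\ t_i,\ \cdots,\ t_i^{\,g-1-s},\ t_i',\ \cdots,\ (t_i')^{s}\right)_{1\leq i\leq g}
\end{equation}
is invertible.
\end{enumerate}
\end{theorem}

We write $\omega$ for the relative dualizing sheaf of $\mc{X}$. It is a line bundle that agrees with $\Omega$ away from the nodes, and it is generated at $\nu$ by $dx/x$. The $R$-module $H^0(\mc{X},\omega)$ is free of rank $g$. Its reduction modulo $\pi$ is the space $V$ of pairs of differentials on $C_1$ and $C_2$ having at most simple poles at the nodes, with opposite residues there, and no other poles.

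We fix a basis $\omega_1,\cdots,\omega_g$ of $H^0(\mc{X},\omega)$. Their Wronskian is defined away from the nodes. Since $\mc{X}$ is normal and the nodes have codimension two, it extends uniquely to a section
\[
w\in H^0\left(\mc{X},\omega^N\right).
\]

\subsection{Restriction to the special fiber}

\begin{lemma}\label{lem:restriction}
Let $C$ be one of the two components. Choose a coordinate $z$ on $C$ which is finite at the nodes, and let $S(z)$ be the monic polynomial of degree $g+1$ vanishing at them. Up to a non-zero constant, we have
\[
w|_C=S(z)^{-g}\,(dz)^N.
\]
As a section of $\omega^N|_C$, this vanishes to order $\binom{g}{2}$ at each node, and nowhere else.
\end{lemma}

\begin{proof}
An element of $V$ that vanishes on $C$ has no residues, so it is regular on the other component and therefore vanishes there too. Comparing dimensions, we see that restriction to $C$ identifies $V$ with the span of $\eta,z\eta,\cdots,z^{g-1}\eta$, where $\eta=dz/S(z)$. The matrix $(\pd_z^{(l)}z^i)_{0\leq i,l<g}$ is unitriangular, so \eqref{eq:wronskian} shows that up to a non-zero constant
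\[
w|_C=\eta^g\,(dz)^{\binom{g}{2}}=S(z)^{-g}\,(dz)^N=S(z)^{\binom{g}{2}}\,\eta^N.
\]
Since $\eta$ generates $\omega|_C$ on the affine line, this gives the asserted zeros there. At $z=\infty$ the order of $S(z)^{-g}(dz)^N$ is $g(g+1)-2N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}(1)]
By Lemma~\ref{lem:restriction} we have $w\neq 0$, so the canonical system is classical and $w$ cuts out the Weierstrass divisor of $X$. A zero of $w$ on $X$ reduces to a zero of $w$ on the special fiber, hence to a node. Lemma~\ref{lem:newton}, with $\alpha=\beta=\binom{g}{2}$, shows that $g(g-1)$ of the zeros reduce to $\nu$.
\end{proof}

\subsection{Expansion at a node}

On the annulus at $\nu$ we write
\[
\omega_i=\left(\sum_{n\in\bb{Z}}a_{i,n}x^n\right)\frac{dx}{x},\qquad
w=\left(\sum_{m\in\bb{Z}}\gamma_m\,x^{\binom{g}{2}-m}\right)\left(\frac{dx}{x}\right)^N.
\]
We apply \eqref{eq:wronskian} with $\eta=dx/x$, and multiply the column of index $l$ by $x^l$. Since $x^l\pd_x^{(l)}x^n=\binom{n}{l}x^n$, the Cauchy--Binet formula gives
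\begin{equation}\label{eq:cauchy-binet}
\gamma_m=\sum_I\det(a_{i,n})_{1\leq i\leq g,\ n\in I}\cdot\det\left(\binom{n}{l}\right)_{n\in I,\ 0\leq l<g},
\end{equation}
where $I$ runs over the $g$-element subsets of $\bb{Z}$ with sum $\binom{g}{2}-m$. Let $b(I)$ be the sum of the absolute values of the negative elements of $I$. By \eqref{eq:laurent}, the term indexed by $I$ has valuation at least $e\cdot b(I)$. In particular the series \eqref{eq:cauchy-binet} converges.

\begin{lemma}\label{lem:subsets}
Let $0\leq m\leq g(g-1)$, and let $I$ be as in \eqref{eq:cauchy-binet}. Then $b(I)\geq H(m)$. Equality holds if and only if $m=sg$ for some integer $s$ and
\[
I=I_s:=\{-s,-s+1,\cdots,g-1-s\}.
\]
\end{lemma}

\begin{proof}
Let $s$ be the number of negative elements of $I$, so that $b(I)\geq\binom{s+1}{2}$. If $s=g$ then $b(I)>\binom{g}{2}\geq H(m)$, so we may assume $s<g$. The non-negative elements of $I$ have sum
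\[
\binom{g}{2}-m+b(I)\geq\binom{g-s}{2}.
\]
Using $\binom{g}{2}-\binom{g-s}{2}=sg-\binom{s+1}{2}$ and $H(sg)=\binom{s+1}{2}$, we can combine the two inequalities into
\[
b(I)\geq H(sg)+\max(0,m-sg).
\]
The increments of $H$ lie strictly between $0$ and $1$, so the right side is larger than $H(m)$ unless $m=sg$. If $m=sg$, then $b(I)=H(m)$ holds exactly when the negative elements have sum $-\binom{s+1}{2}$ and the others have sum $\binom{g-s}{2}$, that is, when $I=I_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}(2) and (3)]
It follows from \eqref{eq:cauchy-binet} and Lemma~\ref{lem:subsets} that $v(\gamma_m)\geq eH(m)$ for $0\leq m\leq g(g-1)$. By Lemma~\ref{lem:newton}, the partial sums of the $r_i$ form the lower convex hull of the points $(m,v(\gamma_m))$, and their total is $e\binom{g}{2}=eH(g(g-1))$. Since $H$ is convex, this proves (2).

For $1\leq s\leq g-2$ the slope of $H$ increases strictly at $sg$. The hull therefore meets the graph of $eH$ at $m=sg$ if and only if $v(\gamma_{sg})=eH(sg)$. By Lemma~\ref{lem:subsets}, only the term of \eqref{eq:cauchy-binet} indexed by $I_s$ can have this valuation, and its binomial determinant equals $1$ by \eqref{eq:pascal}. Hence equality holds exactly when the matrix
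\[
\left(\pi^{e\min(n,0)}a_{i,n}\right)_{1\leq i\leq g,\ n\in I_s}
\]
is invertible modulo $\pi$. Its entries are the coefficients of $1,x,\cdots,x^{g-1-s}$ and $y,\cdots,y^s$ in the functions $\omega_i/(dx/x)$. So it is invertible if and only if no non-zero element of $V$, viewed as a section of $\omega$, vanishes at $\nu$ to order at least $g-s$ on $C_1$ and at least $s+1$ on $C_2$.

The elements of $V$ are the pairs
\[
\left(\sum_{i=1}^g\frac{c_i\,dt}{t-t_i},\ -\sum_{i=1}^g\frac{c_i\,dt'}{t'-t_i'}\right),\qquad (c_1,\cdots,c_g)\in\kk^g.
\]
At $t=\infty$ the first entry expands as $\sum_{n\geq 0}\left(\sum_ic_it_i^n\right)t^{-n}\,dt/t$, and similarly for the second. The vanishing conditions thus read
\[
\sum_ic_it_i^n=0\quad\text{for }0\leq n\leq g-1-s,\qquad\sum_ic_i(t_i')^n=0\quad\text{for }0\leq n\leq s.
\]
They have only the zero solution if and only if \eqref{eq:mixed-vandermonde} is invertible, which proves (3).
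\end{proof}

\section{Weierstrass points on $X_0(\pp)$}\label{sec:weierstrass}

We now apply Theorem~\ref{thm:binary} to the model in Section~\ref{subsec:model}, with $C_1=C_{\infty}$ and $C_2=C_0$.

\begin{proof}[Proof of Theorem~\ref{thm:AO}]
The cusps reduce to smooth points, so by Theorem~\ref{thm:binary}(1) they are not Weierstrass points. The Weierstrass divisor is defined over $K$, and $\mc{F}_{\pp}$ is the characteristic polynomial of $j$ acting on its coordinate ring, so $\mc{F}_{\pp}\in K[X]$. If $P$ reduces to the node corresponding to $a$, then $j(P)$ is integral over $R$ and reduces to $a$. The conclusion follows since every Weierstrass point reduces to a node, and each node receives total weight $g(g-1)$.
\end{proof}

For Theorem~\ref{thm:polygon} we have to compare $j$ with the coordinate $x$ at the node corresponding to $a$. The next lemma is familiar from the theory of the canonical subgroup, and we include a short proof.

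\begin{lemma}\label{lem:j-vs-x}
Let $\rho=eQ/(Q+1)$. On the annulus $0<v(x)<\rho$ the function $j$ is injective, and $v(j-\tilde{a})=v(x)$.
\end{lemma}

\begin{proof}
Define a Drinfeld module $\phi$ over $R$ by $\phi_T=T+\tau+\tilde{a}^{-1}\tau^2$ if $a\neq 0$, and by $\phi_T=T+\tau^2$ if $a=0$, where $\tau$ is the $q$-th power map. It has invariant $\tilde{a}$ and good supersingular reduction. The separable polynomial $\phi_{\pi}(Z)/Z$ has degree $Q^2-1$ and constant term $\pi$, and it reduces to a non-zero multiple of $Z^{Q^2-1}$. It is therefore Eisenstein, so the Galois group of $F$ acts transitively on the non-zero $\pp$-torsion points of $\phi$, and hence on the cyclic submodules of order $\pp$. It follows that the zeros of $j-\tilde{a}$ on $X_0(\pp)$ are conjugate over $F$. In particular $v(x)$ takes the same value at all of them.

Write $j-\tilde{a}=\sum_nc_nx^n$. By property (b), Lemma~\ref{lem:newton} applies with $\alpha=1$ and $\beta=Q$. We have just seen that the hull is a single segment, so its slope is $\rho$. Thus $v(c_1)=0$ and $v(c_{1-m})\geq m\rho$ for $1\leq m\leq Q+1$. The same inequality holds for $m>Q+1$ by \eqref{eq:laurent}. We conclude that
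\begin{equation}\label{eq:dominant}
v(c_n)+(n-1)r>0\qquad\text{for }n\neq 1\text{ and }0<r<\rho.
\end{equation}
The term $c_1x$ is then dominant on the annulus, which gives $v(j-\tilde{a})=v(x)$.

If two points $x_1\neq x_2$ of the annulus have the same $j$-invariant, then they have the same valuation $r$, and
\[
0=c_1+\sum_{n\neq 0,1}c_n\,\frac{x_1^n-x_2^n}{x_1-x_2}.
\]
The term of index $n$ has valuation at least $v(c_n)+(n-1)r$, which is positive by \eqref{eq:dominant}. This contradicts $v(c_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon} and Corollary~\ref{cor:consequences}]
Taking $m=1$, $g(g-1)-1$ and $g(g-1)$ in Theorem~\ref{thm:binary}(2), we find that each Weierstrass point $P$ over $a$ satisfies
\begin{equation}\label{eq:range}
\frac{e}{g}\leq v(x(P))\leq e-\frac{e}{g}<\rho,
\end{equation}
where the last inequality holds because $g<Q+1$. Lemma~\ref{lem:j-vs-x} then gives $v(j(P)-\tilde{a})=v(x(P))$, so the numbers $r_i$ in Theorems~\ref{thm:polygon} and~\ref{thm:binary} agree.

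We take $t=1/(j-a)$ and $t'=1/(j'-a^Q)$. By property (c), their values at the node corresponding to $b$ are $t_b$ and $t_b^Q$, so \eqref{eq:mixed-vandermonde} is the matrix $M_s(a)$. The inequalities and the criterion for equality in Theorem~\ref{thm:polygon} now follow from Theorem~\ref{thm:binary}. For its last assertion, note that a convex function which is at least $eH$, and agrees with it at every multiple of $g$, is equal to $eH$.

The Weierstrass points that do not lie over $a$ contribute units to $\mc{F}_{\pp}(\tilde{a})$, hence $v(\mc{F}_{\pp}(\tilde{a}))=\sum_ir_i=e\binom{g}{2}$. This is part (1) of the corollary, and part (2) is \eqref{eq:range}. Two Weierstrass points with the same $j$-invariant reduce to the same node, so part (3) follows from \eqref{eq:range} and Lemma~\ref{lem:j-vs-x}.
\end{proof}

\section{The modular Wronskian}\label{sec:modular}

We begin by recalling some facts about modular forms from \cite{gek88}. Let $z$ be the coordinate on the Drinfeld half-plane, and set $\zeta=-\tilde{\pi}z$, where $\tilde{\pi}$ is the Carlitz period. The parameter at infinity satisfies $du=u^2\,d\zeta$, and we write $D=d/d\zeta=u^2\,d/du$. The forms $\sg$ and $\sh$ have expansions in $A[[u]]$, and
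\[
\Delta=-\sh^{q-1},\qquad j=\frac{\sg^{q+1}}{\Delta},\qquad D\sg=-E\sg-\sh,\qquad D\sh=E\sh,
\]
where $E$ is the false Eisenstein series of weight two. Taking logarithmic derivatives, we get $Dj/j=-\sh/\sg$, and therefore
\begin{equation}\label{eq:Dj}
Dj=\sg^q\,\sh^{2-q},\qquad D(1/j)=u^q+\cdots\in A[[u]].
\end{equation}

The normalized Eisenstein series of weight $q^d-1$ has $u$-expansion congruent to $1$ modulo $\pp$, and it reduces to the Hasse invariant. Up to a constant, the latter equals $\Delta^{g+1}S_{\pp}(j)$ if $d$ is even, and $\sg\,\Delta^gS_{\pp}(j)/j$ if $d$ is odd \cite[\S\S6 and 12]{gek88}. If we set $\epsilon=0$ for $d$ even and $\epsilon=1$ for $d$ odd, and compare leading coefficients, we obtain the congruence of $u$-expansions
\begin{equation}\label{eq:hasse}
S_{\pp}(j)\equiv\sg^{\,\epsilon q}\,\Delta^{-(g+1)}\pmod{\pp}.
\end{equation}

The map $f\mapsto f\,d\zeta$ identifies the double cusp forms of weight $2$ and type $1$ for $\Gamma_0(\pp)$ with the regular differentials on $X_0(\pp)$ \cite[\S2.10]{GR}. Given a basis $f_1,\cdots,f_g$ of this space, the modular Wronskian $W$ is the multiple of $\det(\pd_{\zeta}^{(l)}f_i)_{1\leq i\leq g,\ 0\leq l<g}$ whose $u$-expansion has leading coefficient $1$. By \eqref{eq:wronskian}, the pluricanonical form $W\,(d\zeta)^N$ is the Wronskian of a basis of regular differentials. Its divisor on $X_0(\pp)$ is therefore the Weierstrass divisor.

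\begin{proof}[Proof of Theorem~\ref{thm:rohrlich}]
An automorphism of $X_0(\pp)$ multiplies the Wronskian by the determinant of its action on the regular differentials. Applying this to the Fricke involution shows that $W$ is an eigenform.

Choose a basis of the regular differentials over $K$. After multiplying by a power of $\pi$, its Wronskian agrees with the section $w$ of Section~\ref{sec:binary} up to a unit of $R$. By properties (a) and (b), the function $1/j$ is a coordinate on $\mc{X}$ along the cusp $\infty$, and by Lemma~\ref{lem:restriction} the section $w$ does not vanish at the reduction of this cusp. We can thus write this Wronskian as
\[
\psi\cdot(d(1/j))^N,\qquad\text{with }\psi\in K[[1/j]]\cap R[[1/j]]^{\times}.
\]
By \eqref{eq:Dj}, the series $\psi\cdot D(1/j)^N$ is $\pp$-integral and its leading term is a unit times $u^{qN}$. So $W$ is a unit multiple of this series, and in particular $W=u^{qN}+\cdots$ is $\pp$-integral.

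Reducing the expansion modulo $\pp$ amounts to restricting $w$ to $C_{\infty}$. We use Lemma~\ref{lem:restriction} with the coordinate $j$, followed by \eqref{eq:Dj} and \eqref{eq:hasse}, to find that up to non-zero constants
\[
W\equiv S_{\pp}(j)^{-g}\,(Dj)^N\equiv\sg^{\,q(N-\epsilon g)}\,\sh^{(q-1)g(g+1)+(2-q)N}=\sg^{\,q(N-\epsilon g)}\,\sh^{qN}.
\]
Comparing the coefficients of $u^{qN}$ gives $W\equiv\sg^{\,q(N-\epsilon g)}(-\sh)^{qN}$. Since $N-g=\binom{g}{2}$, this is the desired congruence.
\end{proof}

\section{Classical modular curves}\label{sec:classical}

The arguments in Section~\ref{sec:weierstrass} use only properties (a)--(d) of the model, the inequality $g<Q+1$, and the transitivity of the Galois action in Lemma~\ref{lem:j-vs-x}. It remains to check these for $X_0(\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
For $\ell\geq 23$ we have $2\leq g\leq(\ell+1)/12$. By \cite[VI.6.9]{DR}, the curve $X_0(\ell)$ has a model over $R$ satisfying (a)--(d) with $Q=\ell$, where now $e=3$ for $a=0$, $e=2$ for $a=1728$, and $e=1$ otherwise.

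Our choice of $\tilde{a}$ ensures that there is an elliptic curve over $R$ with $j$-invariant $\tilde{a}$ and good supersingular reduction. Its $\ell$-torsion lies in its formal group, which has height two. The series $[\ell](Z)/Z$ has constant term $\ell$, so its distinguished polynomial is Eisenstein of degree $\ell^2-1$. The Galois group of $F$ is therefore transitive on the non-zero $\ell$-torsion points, and hence on the subgroups of order $\ell$. The proofs of Lemma~\ref{lem:j-vs-x}, Theorem~\ref{thm:polygon} and Corollary~\ref{cor:consequences} now apply without change.
\end{proof}

\end{document}
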